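\documentclass[12pt]{article}

\usepackage{bm, amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\al}{\bm{\alpha}}
\newcommand{\la}{\bm{\lambda}}

\title{Kac Polynomials at One: Graphs, Determinants and Permanents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $A_\Gamma(\al,q)$ be the Kac polynomial of a quiver $\Gamma$.
Helleloid and Rodriguez-Villegas showed that its derivatives at $q=1$
depend polynomially on the edge multiplicities of $\Gamma$, and they
found the terms of top degree. We find all the terms, as finite sums
over connected graphs whose vertices are rectangles. We deduce that,
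for every dimension vector, $A_\Gamma(\al,1)$ has non-negative
coefficients as a polynomial in the negated entries of the Cartan
matrix. We also write it as a sum of Kirchhoff determinants, and use
this to prove that computing any fixed derivative of $A_\Gamma(\al,q)$
at $q=1$ is $\#\mathrm{P}$-hard, even if $\Gamma$ has no loops and no
entry of $\al$ exceeds $2$.
\end{abstract}

\section{Introduction}
\label{introsec}

Fix a quiver $\Gamma$ with vertex set $I$, and write $g_{ij}=g_{ji}$
for the number of edges joining $i$ and $j$, so that $g_{ii}$ is the
number of loops at $i$. For $\bm{0}\neq\al\in\N^I$, the Kac polynomial
$A_\Gamma(\al,q)\in\Z[q]$ counts the absolutely indecomposable
representations of $\Gamma$ over $\F_q$ of dimension $\al$, up to
isomorphism~\cite{kac}. Kac's conjectures on its constant term and on
the signs of its coefficients are now theorems of Crawley-Boevey and
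Van den Bergh~\cite{CBVB}, Hausel~\cite{hau}, and Hausel, Letellier and
Rodriguez-Villegas~\cite{HLRV}. More recently, Jindal and
Negu\c{t}~\cite{JN} have described the coefficients through dimensions
of spaces of polynomials. For the quiver $S_g$ with one vertex and $g$
loops, Schiffmann and Vasserot~\cite{SV} have proved that the Kac
polynomial computes the pure cohomology of a character variety.

This paper concerns the expansion of $A_\Gamma(\al,q)$ at $q=1$.
Helleloid and Rodriguez-Villegas~\cite{HeRV} proved that the $s$-th
derivative there is a polynomial in the $g_{ij}$ of degree
$s+|\al|-1$, where $|\al|=\sum_i\alpha_i$, and expressed its top
homogeneous component by counting connected graphs. Their method gives
no information about the other components. They also observed that for
$S_g$ the natural variable seems to be $2g-2$, and that they knew no
analogue of this for other quivers.

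We will see that the right variables are the negated entries of the
Cartan matrix,
\[
c_{ij}:=g_{ij}\quad(i\neq j),\qquad c_{ii}:=2g_{ii}-2 .
\]
For example, rewriting the values tabulated in~\cite{HeRV} in terms of
$c=2g-2$ gives the following.
\[
\begin{array}{|c|l|}
\hline
\rule[-2mm]{0mm}{7mm} & (\alpha-1)!\;A_{S_g}(\alpha,1)\\
\hline
\rule{0mm}{5mm}\alpha=1 & 1\\
\alpha=2 & c+2\\
\alpha=3 & c^2+3c+2\\
\alpha=4 & 4c^3+15c^2+17c+6\\
\alpha=5 & 25c^4+114c^3+179c^2+114c+24\\
\alpha=6 & 216c^5+1165c^4+2300c^3+2045c^2+814c+120\\
\hline
\end{array}
\]
No negative coefficient appears, whereas $A_{S_g}(3,1)=2g^2-g$. Our
results are as follows.
\begin{enumerate}
\item Theorem~\ref{derivthm} gives every homogeneous component of every
  derivative at $q=1$, for all $\Gamma$ and $\al$. The $s$-th
  derivative is a sum over connected graphs with at most $s$
  independent cycles.
\item Theorem~\ref{posthm} states that $A_\Gamma(\al,1)$ always has
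  non-negative coefficients as a polynomial in the $c_{ij}$.
\item If all entries of $\al$ equal $1$, then $A_\Gamma(\al,1)$ counts
  the spanning trees of $\Gamma$, and so is a determinant.
  Theorem~\ref{detthm} extends this to all $\al$, with one determinant
  for each tuple of partitions.
\item As soon as entries equal to $2$ are allowed, the permanent can be
  extracted from $A_\Gamma(\al,1)$. Theorem~\ref{hardthm} concludes
  that each derivative at $q=1$ is $\#\mathrm{P}$-hard to compute. So
  the sum in Theorem~\ref{detthm} cannot be replaced by a formula that
  can be evaluated in polynomial time, unless
  $\mathrm{FP}=\#\mathrm{P}$.
\end{enumerate}

The closest earlier work is that of Rodriguez-Villegas~\cite{RV}. He
refined $A_{S_g}(\alpha,q)$ by partitions and, extending a formula of
Reineke~\cite{rei}, gave a product of binomial coefficients for each
piece at $q=1$. Thus the case $\Gamma=S_g$ of Theorem~\ref{detthm} is
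essentially his. Hua~\cite{hua2} defined the refinement for all
quivers. Formulas of the same shape as Theorem~\ref{detthm} occur in
Kuniba and Nakanishi's count of solutions of Bethe equations~\cite{KN},
and in work of Panfil and Su{\l}kowski on symmetric quivers~\cite{PS}.
Our way of producing graphs is the Mayer expansion of statistical
mechanics, applied after identical particles have been grouped into
distinguishable clusters, as in Manschot, Pioline and Sen~\cite{MPS}.

These results fall short of a combinatorial model for Kac polynomials.
Our sums have rational weights, and they have signs when some vertex
carries no loop. In particular they do not settle Kinser's
question~\cite{kin}, studied further by Franzen and Weist~\cite{FW},
whether $A_\Gamma(\al,1)$ is at most the number of indecomposable tree
modules of dimension $\al$.

\section{Hua's Formula}
\label{huasec}

For partitions $\lambda$ and $\mu$ put
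$\langle\lambda,\mu\rangle:=\sum_{a,b}\min(\lambda_a,\mu_b)$, and let
$(t)_m:=(1-t)\cdots(1-t^m)$. For $e\in\Z$ let
$[e]:=(q^e-1)/(q-1)$.

A \emph{type} is a pair $u=(i,k)$ with $i\in I$ and $k\ge1$. For types
$u=(i,k)$ and $v=(j,l)$ set
\[
\gamma_{uv}:=c_{ij}\min(k,l).
\]
A tuple of partitions $\la=(\lambda^i)_{i\in I}$ is determined by its
multiplicities $m_u$, where $m_{(i,k)}$ is the number of parts of
$\lambda^i$ equal to $k$. Write $|\la|:=(|\lambda^i|)_{i\in I}$ and
\[
Q(\la):=\frac12\sum_{i,j}c_{ij}\langle\lambda^i,\lambda^j\rangle
=\frac12\sum_{u,v}\gamma_{uv}m_um_v .
\]
With indeterminates $\bm{T}=(T_i)_{i\in I}$, define
\begin{equation}
\label{pdef}
P_\Gamma(\bm{T},q):=\sum_{\la}
\frac{q^{Q(\la)}}{\prod_u(q^{-1})_{m_u}}\;\bm{T}^{|\la|},
\qquad
\sum_{\al\neq\bm{0}}B_\Gamma(\al,q)\,\bm{T}^{\al}
:=(q-1)\log P_\Gamma(\bm{T},q).
\end{equation}
We write $r\mid\al$ if the positive integer $r$ divides every entry of
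$\al$. In this notation Hua's result takes the following form, in which
$\mu$ is the M\"obius function.

\begin{thm}[{Hua~\cite[Theorem 4.6]{hua}}]
\label{huathm}
\begin{equation}
\label{aformula}
A_\Gamma(\al,q)=\sum_{r\mid\al}\frac{\mu(r)}{r\,[r]}\;B_\Gamma(\al/r,q^r).
\end{equation}
\end{thm}

\section{$B_\Gamma(\al,q)$ and Graphs of Rectangles}
\label{graphsec}

In~\cite{HeRV}, graphs appear only after a limit has been taken. We now
show that they are present for every $q$. The reason is that $Q$ is
quadratic, and so is a sum over pairs.

A \emph{tile} is a triple $(i,k,d)$ with $i\in I$ and $k,d\ge1$,
pictured as a rectangle of color $i$ with $d$ rows of length $k$. Its
type is $(i,k)$, and its dimension is $kd$ times the $i$-th unit
vector. A \emph{tiled graph} $G$ is a simple graph on a vertex set
$\{1,\dots,N\}$, together with a tile $(i_a,k_a,d_a)$ for each vertex
$a$. Its dimension is the sum of the dimensions of its tiles. We write
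$N=N(G)$, let $E(G)$ be the set of edges, and put
\[
e_{ab}:=c_{i_ai_b}\,d_ad_b\min(k_a,k_b)\qquad(1\le a,b\le N).
\]
Each $e_{aa}$ is even. Let $\mathcal{G}_{\al}$ be the finite set of
connected tiled graphs of dimension $\al$. For $G\in\mathcal{G}_{\al}$
let $b(G):=|E(G)|-N(G)+1$ be the number of independent cycles.

\begin{prop}
\label{graphprop}
\begin{equation}
\label{bformula}
B_\Gamma(\al,q)=\sum_{G\in\mathcal{G}_{\al}}
\frac{(q-1)^{b(G)}}{N(G)!}\;
\prod_{a=1}^{N(G)}\frac{q^{d_a+e_{aa}/2}}{d_a\,[d_a]}
\prod_{ab\in E(G)}[e_{ab}].
\end{equation}
\end{prop}

\begin{proof}
Take an indeterminate $x_u$ for each type $u$. Let $\Theta$ be the
continuous $\Q(q)$-linear map that sends $\prod_ux_u^{m_u}$ to
$q^{Q(\la)}\bm{T}^{|\la|}$, where $\la$ has multiplicities $m_u$.
Euler's identity
\[
\sum_{m\ge0}\frac{x^m}{(t)_m}=\exp\sum_{d\ge1}\frac{x^d}{d(1-t^d)}
\]
turns Equation~\eqref{pdef} into
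\[
P_\Gamma(\bm{T},q)=\sum_{N\ge0}\frac1{N!}\;\Theta\Biggl(\biggl(
\sum_{u}\sum_{d\ge1}\frac{x_u^d}{d(1-q^{-d})}\biggr)^{N}\Biggr).
\]
The terms of the $N$-th power are indexed by sequences of $N$ tiles.
For such a sequence, $Q(\la)=\sum_ae_{aa}/2+\sum_{a<b}e_{ab}$. Now
expand
\[
\prod_{a<b}q^{e_{ab}}=\prod_{a<b}\bigl(1+(q^{e_{ab}}-1)\bigr)
\]
as a sum over simple graphs on $\{1,\dots,N\}$. This gives
$P_\Gamma(\bm{T},q)=\sum_G W(G)/N(G)!$, summed over all tiled graphs,
where
\begin{equation}
\label{weight}
W(G):=\prod_a\frac{q^{e_{aa}/2}\,T_{i_a}^{k_ad_a}}{d_a(1-q^{-d_a})}
\prod_{ab\in E(G)}(q^{e_{ab}}-1).
\end{equation}
The weight $W$ is unchanged by relabeling the vertices and is
multiplicative over connected components. By the Exponential
Formula~\cite[Section 5.1]{sta}, $\log P_\Gamma(\bm{T},q)$ is the same
sum restricted to connected graphs. Equation~\eqref{bformula} follows
on substituting $1-q^{-d}=q^{-d}(q-1)[d]$ and $q^e-1=(q-1)[e]$.
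\end{proof}

Unlike the summands of $P_\Gamma$, no summand of
Equation~\eqref{bformula} has a pole at $q=1$.

\section{The Derivatives of $A_\Gamma(\al,q)$ at $q=1$}
\label{derivsec}

It is convenient to use the operator $D:=q\,\frac{d}{dq}$. Ordinary
derivatives are recovered from the identity
$q^s\frac{d^s}{dq^s}=D(D-1)\cdots(D-s+1)$. Each $e_{ab}$ is a linear
form in the variables $\bm{c}=(c_{ij})$. Let $\psi_{G,j}(\bm{c})$ be
the homogeneous component of degree $j$ of the power series
\[
\psi_G(\bm{c}):=\prod_a\exp(e_{aa}/2)
\prod_{ab\in E(G)}\bigl(\exp(e_{ab})-1\bigr).
\]
Define rational numbers $\beta_{G,r,\ell}$, which depend only on the
heights $d_a$, by the Laurent expansion
\[
\frac{\exp(h)-1}{\prod_a d_a\bigl(1-\exp(-rd_ah)\bigr)}
=\sum_{\ell\in\Z}\beta_{G,r,\ell}\,h^\ell .
\]

\begin{thm}
\label{derivthm}
For each $s\ge0$, the value of $D^sA_\Gamma(\al,q)$ at $q=1$ is a
polynomial in $\bm{c}$ whose homogeneous component of degree $j$ is
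\begin{equation}
\label{component}
s!\sum_{r\mid\al}\mu(r)\,r^{j-1}\sum_{G\in\mathcal{G}_{\al/r}}
\frac{\beta_{G,r,s-j}}{N(G)!}\;\psi_{G,j}(\bm{c}).
\end{equation}
Only graphs with $|E(G)|\le j\le s+N(G)-1$ contribute. In particular,
only graphs with $b(G)\le s$ contribute.
\end{thm}

\begin{proof}
Put $q=\exp(h)$, so that $D=d/dh$. By Equations~\eqref{aformula}
and~\eqref{weight},
\[
A_\Gamma(\al,q)=\sum_{r\mid\al}\frac{\mu(r)}{r}
\sum_{G\in\mathcal{G}_{\al/r}}\frac{\psi_G(rh\bm{c})}{N(G)!}\cdot
\frac{\exp(h)-1}{\prod_ad_a\bigl(1-\exp(-rd_ah)\bigr)} .
\]
Since $\psi_G(rh\bm{c})=\sum_jr^jh^j\psi_{G,j}(\bm{c})$, taking the
coefficient of $h^s/s!$ gives Equation~\eqref{component}. Finally,
$\psi_{G,j}=0$ for $j<|E(G)|$, and $\beta_{G,r,\ell}=0$ for
$\ell<1-N(G)$.
\end{proof}

A graph that contributes in degree $s+|\al|-1-t$ has at least $|\al|-t$
vertices. For $t=0$ this forces $r=1$ and every tile to be a unit
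square. The top component is therefore
\[
\frac{s!}{\prod_i\alpha_i!}\sum_G\psi_{G,s+|\al|-1}(\bm{c}),
\]
summed over the connected graphs on a fixed set with $\alpha_i$ vertices
of color $i$. These are the graphs of~\cite{HeRV}, and Stirling numbers
enter as the coefficients of $(\exp(x)-1)^k$.

\section{Positivity in the Cartan Variables}
\label{possec}

Let $\mathcal{T}_{\al}\subset\mathcal{G}_{\al}$ be the set of tiled
trees. Setting $q=1$ in Equations~\eqref{bformula} and~\eqref{aformula}
gives
\begin{equation}
\label{treeformula}
B_\Gamma(\al,1)=\sum_{G\in\mathcal{T}_{\al}}\frac1{N(G)!}
\prod_a\frac1{d_a^2}\prod_{ab\in E(G)}e_{ab},
\qquad
A_\Gamma(\al,1)=\sum_{r\mid\al}\frac{\mu(r)}{r^2}B_\Gamma(\al/r,1).
\end{equation}
For polynomials $F$ and $F'$ in $\bm{c}$, write $F\preceq F'$ if $F'-F$
has non-negative coefficients.

\begin{thm}
\label{posthm}
For every $\al\neq\bm{0}$,
\[
0\preceq\Bigl(2-\frac{\pi^2}{6}\Bigr)B_\Gamma(\al,1)
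\preceq A_\Gamma(\al,1)\preceq B_\Gamma(\al,1).
\]
Thus $A_\Gamma(\al,1)$ has non-negative coefficients as a polynomial in
$\bm{c}$. A monomial $\prod c_{ij}^{k_{ij}}$, taken over unordered
pairs $\{i,j\}$, occurs in it if and only if some tiled tree of
dimension $\al$ has exactly $k_{ij}$ edges between colors $i$ and $j$
for all $i$ and $j$.
\end{thm}

\begin{proof}
Each tree contributes a positive multiple of a monomial to
$B_\Gamma(\al,1)$. Suppose $r\mid\al$. Replacing every tile $(i,k,d)$
by $(i,rk,d)$ defines an injection
$\mathcal{T}_{\al/r}\to\mathcal{T}_{\al}$. It multiplies each $e_{ab}$
by $r$, and hence multiplies the contribution of $G$ by
$r^{N(G)-1}\ge1$. Therefore
$0\preceq B_\Gamma(\al/r,1)\preceq B_\Gamma(\al,1)$, and
\[
A_\Gamma(\al,1)\succeq
\Bigl(1-\sum_{r\ge2}\frac1{r^2}\Bigr)B_\Gamma(\al,1)
=\Bigl(2-\frac{\pi^2}{6}\Bigr)B_\Gamma(\al,1).
\]
By M\"obius inversion,
$B_\Gamma(\al,1)=\sum_{r\mid\al}r^{-2}A_\Gamma(\al/r,1)$. All the terms
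on the right are now known to be $\succeq0$, which gives the upper
bound. Hence $A_\Gamma(\al,1)$ and $B_\Gamma(\al,1)$ contain the same
monomials.
\end{proof}

The theorem does not extend to all derivatives. For two vertices with
one loop each and $\al=(1,1)$, the Kac polynomial is $q^2[c_{12}]$. Its
third derivative at $q=1$ is $6\binom{c_{12}+2}{4}$, whose linear
coefficient is negative.

\section{A Sum of Determinants}
\label{detsec}

The sum over tiled trees can be carried out for each $\la$ separately.
Given symmetric weights $w_{ab}$ on pairs of elements of a finite set,
let $\kappa(w_{ab})$ be the sum, over all trees on that set, of the
product of the weights of the edges. By the Matrix-Tree Theorem, it
equals each principal cofactor of the weighted Laplacian.

For a tuple of partitions $\la$, let $U$ be the set of types with
$m_u>0$, and put
\[
p_u:=\sum_{v\in U}\gamma_{uv}m_v,\qquad
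\kappa_{\la}:=\kappa\bigl(\gamma_{uv}m_um_v\bigr)_{u,v\in U}.
\]
Binomial coefficients are regarded as polynomials in their upper
argument.

\begin{thm}
\label{detthm}
For every quiver $\Gamma$ and every $\al\neq\bm{0}$,
\begin{equation}
\label{detformula}
A_\Gamma(\al,1)=\sum_{r\mid\al}\frac{\mu(r)}{r^2}
\sum_{|\la|=\al/r}\kappa_{\la}\prod_{u\in U}
\frac1{m_u^2}\binom{p_u+m_u-1}{m_u-1}.
\end{equation}
\end{thm}

\begin{proof}
Fix $\la$, and consider the terms of $B_\Gamma(|\la|,1)$ in
Equation~\eqref{treeformula} in which the tiles of type $u$ have total
height $m_u$ for each $u$. First fix the sequence of tiles, and suppose
that $N_u$ of them have type $u$. By Lemma~\ref{treelem}, the sum of
$\prod_ad_a^{-2}\prod_{ab}e_{ab}$ over all trees on these tiles is
\[
\kappa_{\la}\;\prod_a\frac1{d_a}\;\prod_{u\in U}\frac{p_u^{N_u-1}}{m_u}.
\]
There are $N!/\prod_uN_u!$ ways to assign the types to the vertices. So
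the total contribution of $\la$ is
\[
\kappa_{\la}\prod_{u\in U}\Biggl(\frac1{m_u}\sum_{N\ge1}
\frac{p_u^{N-1}}{N!}\sum_{d_1+\dots+d_N=m_u}\frac1{d_1\cdots d_N}\Biggr).
\]
For $m\ge1$, comparing coefficients of $x^m$ in
$\exp\bigl(p\sum_{d\ge1}x^d/d\bigr)=(1-x)^{-p}$ gives
\[
\sum_{N\ge1}\frac{p^N}{N!}\sum_{d_1+\dots+d_N=m}\frac1{d_1\cdots d_N}
=\frac pm\binom{p+m-1}{m-1}.
\]
This is an identity of polynomials in $p$, so we may divide it by $p$
and then substitute $p=p_u$. The theorem now follows from
Equation~\eqref{treeformula}.
\end{proof}

For two vertices joined by three edges and $\al=(2,3)$, the six terms
of Equation~\eqref{detformula} are
\[
\begin{array}{|c|c|c|c|}
\hline
\rule{0mm}{5mm} & \lambda^2=(1,1,1) & \lambda^2=(2,1) & \lambda^2=(3)\\
\hline
\rule{0mm}{5mm}\lambda^1=(1,1) & 3 & 9 & 0\\
\lambda^1=(2) & 1 & 0 & 6\\
\hline
\end{array}
\]
and so $A_\Gamma(\al,1)=19$. In general the number of terms depends
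only on those entries of $\al$ that exceed $1$, which has the following
consequence.

\begin{cor}
\label{easycor}
Fix $K$. For dimension vectors with $\sum_{\alpha_i\ge2}\alpha_i\le K$,
the number $A_\Gamma(\al,1)$ can be computed in time polynomial in the
size of $\Gamma$.
\end{cor}

\section{$A_\Gamma(\al,1)$ and Perfect Matchings}
\label{hardsec}

We now show that a bound on the individual entries of $\al$ is not
enough for Corollary~\ref{easycor}, unless
$\mathrm{FP}=\#\mathrm{P}$. Let $n$ be even. Consider quivers without
loops on the vertices $0,1,\dots,n,1',\dots,n'$, with
\[
g_{ij}=x_{ij},\qquad g_{0i}=z,\qquad g_{ii'}=y_i
\qquad(1\le i,j\le n),
\]
where $x_{ij}=x_{ji}$ and $x_{ii}=0$, and with no other edges. Let
$\al$ equal $2$ at the vertices $1,\dots,n$ and $1$ at the others. Then
$A_\Gamma(\al,1)$ is a polynomial $F(\bm{x},\bm{y},z)$ of degree at
most $|\al|-1=3n$.

The \emph{hafnian} $\operatorname{haf}(\bm{x})$ is the sum of
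$\prod_{ij\in M}x_{ij}$ over the perfect matchings $M$ of
$\{1,\dots,n\}$. If $\bm{x}$ is supported on the pairs joining two
complementary sets of size $n/2$, the hafnian is a permanent.

\begin{prop}
\label{hafprop}
Substitute $y_i=2-z-\sum_jx_{ij}$ in $F$, and let $\Phi(\bm{x})$ be the
coefficient of $z^{2n}$ in the result. The homogeneous component of
$\Phi$ of degree $n/2$ is $(-2)^{n/2}\operatorname{haf}(\bm{x})$.
\end{prop}

\begin{proof}
Only $r=1$ occurs in Equation~\eqref{detformula}. A tuple $\la$ with
$|\la|=\al$ is determined by the set $S\subseteq\{1,\dots,n\}$ of those
$i$ with $\lambda^i=(1,1)$. Exactly one type occurs at each vertex of
$\Gamma$, so we index the types by the vertices. We have $m_i=2$ for
$i\in S$, and all other multiplicities are $1$. Hence
\[
F=\sum_S\kappa_{\la}\prod_{i\in S}\frac{p_i+1}{4},
\qquad\text{where}\quad
p_i=-4+z+y_i+\sum_jx_{ij}m_j\quad(i\in S).
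\]
In $\kappa_{\la}$ the edge $ii'$ has weight $y_im_i$, and it lies in
every tree of non-zero weight. The edge $0i$ has weight $zm_i$, and
only one such tree contains all $n$ of these edges. Since
$\prod_im_i^2=4^{|S|}$, we get
\[
\kappa_{\la}=y_1\cdots y_n\,
\bigl(4^{|S|}z^n+\text{terms of lower degree in }z\bigr),
\]
where the expression in parentheses does not involve $\bm{y}$. After
the substitution, $p_i+1=\sum_{j\in S}x_{ij}-1$ is independent of $z$,
and $y_1\cdots y_n$ has leading term $z^n$ because $n$ is even.
Therefore
\[
\Phi(\bm{x})=\sum_S(-1)^{|S|}\prod_{i\in S}
\Bigl(1-\sum_{j\in S}x_{ij}\Bigr)
=\sum_S(-1)^{|S|}\sum_{R\subseteq S}\;\sum_{f:R\to S}\;
\prod_{i\in R}(-x_{if(i)}).
\]
As in Ryser's formula for the permanent, fix $(R,f)$ and sum over the
sets $S\supseteq R\cup f(R)$. The sum of the signs is $1$ if
$R\cup f(R)=\{1,\dots,n\}$, and is $0$ otherwise. When $|R|=n/2$, this
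condition says that the pairs $\{i,f(i)\}$ form a perfect matching.
Each perfect matching arises from $2^{n/2}$ pairs $(R,f)$.
\end{proof}

\begin{thm}
\label{hardthm}
Fix $s\ge0$. The problem of computing
$\frac{d^s}{dq^s}A_\Gamma(\al,q)$ at $q=1$ is $\#\mathrm{P}$-hard under
polynomial-time Turing reductions. This holds even if $\Gamma$ has no
loops, its edges are listed one by one, and all entries of $\al$ are
$1$ or $2$.
\end{thm}

\begin{proof}
Counting the perfect matchings of a graph is $\#\mathrm{P}$-hard by
Valiant's theorem~\cite{val}. Let $(a_{ij})$ be the adjacency matrix of
a simple graph on $n$ vertices, with $n$ even.

First let $s=0$. Put $x_{ij}=ta_{ij}$ and $y_i=2-z-t\sum_ja_{ij}$. Then
$F$ becomes a polynomial in $z$ and $t$ of degree at most $3n$. By
Proposition~\ref{hafprop}, its coefficient of $z^{2n}t^{n/2}$ is
$(-2)^{n/2}$ times the number of perfect matchings. By interpolation,
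it suffices to evaluate this polynomial at the integer points
$0\le z,t\le3n$.

At such a point $z$ and the $x_{ij}$ are non-negative integers, and the
$y_i$ are integers of absolute value $O(n^2)$, possibly negative.
Adding the same number $\rho$ to every $y_i$ gives a polynomial in
$\rho$ of degree at most $3n$. Choose $3n+1$ integer values of $\rho$,
each $O(n^2)$, for which every $y_i+\rho$ is non-negative. The
corresponding values of $F$ are numbers $A_\Gamma(\al,1)$ for actual
quivers with $O(n^3)$ edges, and they determine the value at $\rho=0$.

For $s>0$, join a new vertex of dimension $1$ to the vertex $0$ by $w$
edges. A representation of the new quiver is absolutely indecomposable
if and only if its restriction to $\Gamma$ is and the $w$ new scalars
are not all zero. Isomorphisms rescale these scalars simultaneously. So
the new Kac polynomial is $[w]\,A_\Gamma(\al,q)$. Since
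$[w]=\sum_{j\ge0}\binom{w}{j+1}(q-1)^j$, its $s$-th derivative at $q=1$
is a polynomial in $w$ of degree at most $s+1$, in which $w^{s+1}$ has
coefficient $A_\Gamma(\al,1)/(s+1)$. One more interpolation reduces the
case $s=0$ to this one.
\end{proof}

The dimension vectors used here are indivisible. For these, the
coefficients of $A_\Gamma(\al,q)$ are the Betti numbers of a smooth
quiver variety without odd cohomology~\cite{CBVB}. So the Euler
characteristics of these varieties are also $\#\mathrm{P}$-hard to
compute.

\appendix
\section{Spanning trees with repeated types}
\label{appendixsec}

Here we prove the identity used for Theorem~\ref{detthm}. It is a
weighted form of the classical count of spanning trees of a complete
multipartite graph.

Let $(\gamma_{uv})$ be a symmetric real matrix indexed by a finite set
$U$, let $f:\{1,\dots,N\}\to U$ be surjective, and let $d_1,\dots,d_N$
be positive numbers. Put
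\[
N_u:=|f^{-1}(u)|,\qquad m_u:=\sum_{f(a)=u}d_a,\qquad
p_u:=\sum_v\gamma_{uv}m_v .
\]

\begin{lem}
\label{treelem}
\[
\frac{\kappa\bigl(\gamma_{f(a)f(b)}d_ad_b\bigr)}{\prod_ad_a}
=\frac{\kappa\bigl(\gamma_{uv}m_um_v\bigr)}{\prod_um_u}\;
\prod_{u\in U}p_u^{N_u-1}.
\]
\end{lem}

\begin{proof}
Define operators $M$ on $\mathbb{R}^N$ and $\overline{M}$ on
$\mathbb{R}^U$ by
\[
(M\xi)_a=\sum_b\gamma_{f(a)f(b)}\,d_b\,(\xi_a-\xi_b),\qquad
(\overline{M}\eta)_u=\sum_v\gamma_{uv}\,m_v\,(\eta_u-\eta_v).
\]
Multiplying row $a$ of $M$ by $d_a$, for each $a$, gives the Laplacian
with weights $\gamma_{f(a)f(b)}d_ad_b$. By the Matrix-Tree Theorem, the
principal minor of $M$ that omits $a$ is $d_a$ times the left-hand side
of the lemma. So the coefficient of $y$ in $\det(y+M)$ is $\sum_ad_a$
times the left-hand side. In the same way, the coefficient of $y$ in
$\det(y+\overline{M})$ is $\sum_um_u=\sum_ad_a$ times
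$\kappa(\gamma_{uv}m_um_v)/\prod_um_u$.

The space $\mathbb{R}^N$ is the direct sum of the space of vectors
constant on each fiber of $f$ and of the spaces $V_u$, where $V_u$
consists of the vectors $\xi$ supported on $f^{-1}(u)$ with
$\sum_ad_a\xi_a=0$. On the first summand $M$ acts as $\overline{M}$. On
$V_u$, which has dimension $N_u-1$, it acts as the scalar $p_u$. Hence
\[
\det(y+M)=\det(y+\overline{M})\prod_u(y+p_u)^{N_u-1}.
\]
Since $\det\overline{M}=0$, comparing coefficients of $y$ proves the
lemma.
\end{proof}

\end{document}
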